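\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\bq}{\mathbf q}
\newcommand{\bz}{\mathbf z}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bx}{\mathbf x}
\newcommand{\bI}{\mathbf I}
\newcommand{\bP}{\mathbf P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\ov}{\overline}

\title{Large deviation principles for join the shortest queue with general service times and feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
We prove trajectorial large deviation principles for weighted join-the-shortest-queue systems with non-exponential service. For parallel servers, whose arrival processes need only obey a large deviation principle, the service times may have any distributions on $(0,\infty)$, and the action functional is explicit. This removes the restriction to exponential or autonomous service from a theorem of Puhalskii and Vladimirov. We then treat open networks in which served customers are fed back and choose a shortest queue again. We obtain a large deviation principle with an integral action functional for renewal arrivals and for densities with unbounded support and regular tails, heavy or light. Examples show that with feedback the action functional depends on the rule for breaking ties, and that the principle can fail for smooth densities of bounded support.
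\end{abstract}

\section{Introduction and summary}

\paragraph{Motivation}
Under the join-the-shortest-queue (JSQ) rule, the flow into a queue changes abruptly whenever the ranking of the queues changes. This makes a large deviation principle (LDP) for the queue lengths hard to obtain. Overflow in Markovian JSQ models was studied by Turner \cite{Tur}, Foley and McDonald \cite{FM}, and Ridder and Shwartz \cite{RS}. Puhalskii and Vladimirov \cite{PV} proved a trajectorial LDP for any number of servers and arrival streams. Their theorem has two restrictions. Service must be autonomous, that is, potential completions must occur whether or not customers are present; for ordinary servers this means exponential service times. Also, each customer is served only once. To our knowledge, neither restriction has since been lifted. The later LDP of Budhiraja, Friedlander and Wu \cite{BFW} concerns a Markovian model with a growing number of servers.

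More is known when routing ignores the queue lengths. Puhalskii \cite{Puh07} proved an LDP for generalised Jackson networks whose interarrival and service times have exponential moments and distribution functions with positive derivative at zero. Lelarge \cite{Lel} treated such networks with autonomous service. The general LDP for Markovian networks, due to Dupuis and Ellis \cite{DE} and completed by Ignatiouk-Robert \cite{Ign}, does not cover JSQ even with exponential service. It requires transition rates that depend only on which queues are empty, and it requires any two states to be joined by a number of transitions proportional to their distance. With two queues and one JSQ stream, going from $(N,0)$ to $(N+1,0)$ takes about $2N$ transitions. JSQ networks with feedback were studied by Dai, Hasenbein and Kim \cite{DHK}, who showed that even their stability can depend on the distributions and on how ties are broken.

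\paragraph{Model}
Each customer has a class, which determines the servers it may use and the weights by which it compares their queues. We consider two models. The first is that of \cite{PV}, with ordinary servers allowed alongside autonomous ones. In the second, arrivals are renewal processes, and a customer who completes service receives a new random class and either joins a shortest queue again or leaves.

\paragraph{Methods}
For the first model we give each idle server dummy work. Keeping idle servers running is an old device, see Iglehart and Whitt \cite{IW}. In our version real work interrupts dummy work, so the queues are unaffected and the server becomes exactly autonomous. Its completion process is not a renewal process, but we show that it obeys the same LDP as one. The theorem of \cite{PV} then applies.

With feedback, the fluid equations no longer say how a stream divides among empty queues, and the division affects the rest of the network. The uniqueness method of \cite{PV} therefore does not suffice. We use its uniqueness argument only to recover the queue lengths from the flows. The cost of the flows comes from subnetworks in which the long queues are saturated. Such local processes, and induction over the faces of the orthant, go back to \cite{DE,Ign}. In place of the Markov property we cut and glue trajectories at the level of their densities. In place of the communication condition we connect states through the empty state, at a cost proportional to their size.

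\paragraph{Contribution}
Theorem~\ref{th:par} extends the theorem of \cite{PV} to arbitrary service time distributions on $(0,\infty)$. No moments, smoothness or tail conditions are needed. Theorem~\ref{th:net} gives a joint LDP for queue lengths and flows in open JSQ networks with feedback. It appears to be new even for exponential distributions.

The second theorem has two limitations. Its local action functional is given by a limit, not in closed form. Example~\ref{ex:tie} shows that any formula would have to involve the tie-breaking rule. It also needs a condition on the distributions, and Example~\ref{ex:fail} shows that the LDP is false without one. Part of our condition is the existence of an exponential decay rate, possibly $0$ or $\infty$, for each density. We do not know whether that part can be dropped.

\paragraph{Organisation}
Section~\ref{sec:res} contains the results and the examples. The theorems are proved in Sections~\ref{sec:par} and~\ref{sec:net}. The appendix recalls the criterion by which we verify LDPs.

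\paragraph{Notation, terminology, conventions}
An action functional is a $[0,\infty]$-valued function with compact lower level sets and infimum zero. All LDPs are for scale $n$, and processes are random elements of Skorohod spaces $\D(\R_+,\R^d)$ with the $J_1$-topology. For a process $X$ or $X^n$, we write $\ov X^n$ for the process obtained by speeding up time by $n$ and dividing by $n$. We let $|x|=\sum_k|x_k|$ and $\|\bx\|_T=\sup_{t\le T}|\bx(t)|$, and $I(x)=\{k:x_k=0\}$. Relations between derivatives hold almost everywhere. The infimum of the empty set is $\infty$, and a maximum of queue lengths over the empty set is $0$.

\section{The LDPs for join the shortest queue}\label{sec:res}

\paragraph{Dynamics}
There are $K$ single-server FIFO queues and $M$ classes. Class $m$ has a set $S_m$ of servers and weights $w_{km}>0$. When the queue lengths are $x_1,\dots,x_K$, a class $m$ customer joins a queue $k\in S_m$ that minimises $x_k/w_{km}$. If $S_m=\emptyset$, it leaves. For $x\in\R_+^K$ and $a\in\R_+^M$, let $E(x,a)$ be the set of vectors $(\sum_m e_{km})_{k\le K}$, where $e_{km}\ge0$,
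\[
\sum_k e_{km}=a_m\ \text{ if }S_m\ne\emptyset,\qquad
e_{km}=0\ \text{ unless }k\in S_m\text{ and }\frac{x_k}{w_{km}}=\min_{l\in S_m}\frac{x_l}{w_{lm}}.
\]
These are the inflow rates that JSQ permits in state $x$ when the classes arrive at rates $a$.

\emph{Parallel servers.} Here all $S_m$ are nonempty and customers leave after service. In the $n$-th system, class $m$ arrives according to a point process $A^n_m$ with unit jumps. The queue length process is $Q^n$, and an arrival at time $t$ is routed on the basis of $Q^n(t-)$. Servers $k\le K_0$, where $0\le K_0\le K$, are autonomous: at a jump time $t$ of a point process $B^n_k$, a customer leaves queue $k$ if $Q^n_k(t-)>0$. Each server $k>K_0$ is ordinary, with i.i.d.\ service times whose law $F_k$ is a probability measure on $(0,\infty)$. Its first service starts at time $0$ if its queue is nonempty.

Let $U^n$ comprise $Q^n(0)$, $A^n=(A^n_m)$, $B^n=(B^n_k)_{k\le K_0}$ and any auxiliary randomisation. The service time sequences and $U^n$ are mutually independent. A tie at time $t$ may be resolved by any measurable function of $t$, $U^n$ and the lengths of the services begun before $t$.

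\emph{Networks.} Here there are $J>K$ \emph{clocks}: the servers $1,\dots,K$ and the sources $K+1,\dots,J$. A source is always active, and a server is active while its queue is nonempty. While active, clock $j$ runs through consecutive \emph{spells}, whose lengths are i.i.d.\ with density $f_j$. Clocks that are active at time $0$ start a spell then. When a spell of clock $j$ ends, a customer is released, from queue $j$ if $j\le K$. It receives class $m$ with probability $p_{jm}$ and is routed as above, the queue lengths being counted after its release.

Ties are broken by a fixed rule that depends only on the class and on the set of tied servers. Randomised rules of this kind are covered by splitting classes. Spell lengths, class choices and the initial state $Q^n(0)$ are independent, and only $Q^n(0)$ depends on $n$. We assume the following.

\begin{itemize}
\item[(O)] The servers can be numbered so that for each $k$ there is a class $m$ with $p_{km}>0$ and $S_m\subset\{1,\dots,k-1\}$. Every server can be reached from a source along arrows $j\to k$, where $j\to k$ means that $p_{jm}>0$ and $k\in S_m$ for some $m$.
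\item[(D)] Each $f_j$ is bounded on compact subsets of $(0,\infty)$ and, for some $u_0>0$, bounded away from zero on compact subsets of $[u_0,\infty)$. The limit $\theta_j=-\lim_{u\to\infty}u^{-1}\log f_j(u)\in[0,\infty]$ exists.
\end{itemize}

Condition (O) says that the network is open, whatever choices are made within the sets $S_m$, and that every server is accessible. Condition (D) holds for the exponential, gamma, Weibull, lognormal, Pareto and half-normal laws. Stability is not assumed.

We call the elements of $\cA=\{(j,m):p_{jm}>0\}$ \emph{letters}. Let $Z^n_{jm}(t)$ be the number of class $m$ customers released by clock $j$ by time $t$. For $v\in\R_+^{\cA}$, put $a_m(v)=\sum_jv_{jm}$ and $d_k(v)=\sum_mv_{km}$, where $k\le K$. A \emph{fluid path} is an absolutely continuous pair $(\bq,\bz)$ such that $\bq\ge0$, $\bz$ is nondecreasing, and
\[
\dot\bq(t)+d(\dot\bz(t))\in E\bigl(\bq(t),a(\dot\bz(t))\bigr).
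\]

\paragraph{Statement of the LDPs}
For a law $F$ on $(0,\infty)$ and $b\ge0$, let
\[
\Lambda_F(\alpha)=\log\int e^{\alpha u}F(du),\qquad
\psi_F(b)=\sup_{\alpha:\,\Lambda_F(\alpha)<\infty}\bigl(\alpha-b\Lambda_F(\alpha)\bigr).
\]
Given a function $L$ and an action functional $\bI^{Q_0}$ on $\R^K$, let
\begin{equation}\label{eq:IQ}
\bI^Q(\bq)=\bI^{Q_0}(\bq(0))+\int_0^\infty L(\bq(t),\dot\bq(t))\,dt
\end{equation}
if $\bq$ is nonnegative and absolutely continuous, and $\bI^Q(\bq)=\infty$ otherwise.

\begin{theorem}\label{th:par}
Consider the model with parallel servers. Suppose that $(\ov Q^n(0),\ov A^n,\ov B^n)$ obeys the LDP with action functional $\bI^{Q_0}(q_0)+\bI^{A,B}(\ba,\bb)$. Here $\bI^{A,B}$ is an action functional that equals $\int_0^\infty\psi(\dot\ba(t),\dot\bb(t))\,dt$, for a Borel function $\psi\ge0$, on nondecreasing absolutely continuous paths starting at $0$, and is infinite elsewhere. Then, for arbitrary laws $F_k$ on $(0,\infty)$, the sequence $\ov Q^n$ obeys the LDP with action functional \eqref{eq:IQ}, where
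\[
L(x,y)=\inf\Bigl(\psi(a,b_1,\dots,b_{K_0})+\sum_{k>K_0}\psi_{F_k}(b_k)\Bigr).
\]
The infimum is over $a\in\R_+^M$ and $b,d\in\R_+^K$ such that $y+d\in E(x,a)$, $d\le b$, and $d_k=b_k$ whenever $x_k>0$.
\end{theorem}

For $I\subset\{1,\dots,K\}$, the \emph{local network} $\cN_I$ is obtained by turning the servers outside $I$ into sources and replacing each $S_m$ by $S_m\cap I$. Let $Q^I$ and $Z^I$ be its queue lengths and letter counts when it starts empty. For $v\in\R_+^{\cA}$, define
\begin{equation}\label{eq:ell}
\ell_I(v)=-\lim_{\epsilon\downarrow0}\limsup_{n\to\infty}\frac1n\log
\bP\Bigl(\sup_{t\le n}\bigl(|Q^I(t)|+|Z^I(t)-tv|\bigr)<\epsilon n\Bigr).
\end{equation}

\begin{theorem}\label{th:net}
Consider a network satisfying {\rm(O)} and {\rm(D)}, and let $\ov Q^n(0)$ obey the LDP with action functional $\bI^{Q_0}$.
\begin{enumerate}
\item The functions $\ell_I$ are convex and have compact lower level sets. They are unchanged if $\limsup$ is replaced by $\liminf$ in \eqref{eq:ell}.
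\item The sequence $(\ov Q^n,\ov Z^n)$ obeys the LDP with the action functional that equals
\[
\bI^{Q_0}(\bq(0))+\int_0^\infty\ell_{I(\bq(t))}(\dot\bz(t))\,dt
\]
on fluid paths with $\bz(0)=0$ and is infinite elsewhere.
\item The sequence $\ov Q^n$ obeys the LDP with action functional \eqref{eq:IQ}, where
\[
L(x,y)=\inf\bigl\{\ell_{I(x)}(v):\ v\in\R_+^{\cA},\ y+d(v)\in E(x,a(v))\bigr\}.
\]
\end{enumerate}
\end{theorem}

\paragraph{Comments and corollaries}
The case $K_0=K$ of Theorem~\ref{th:par} is Theorem~2.1 of \cite{PV}, which we use in the proof. (In the arXiv version of \cite{PV}, two constraints are printed as $e^T1_K\le a$ and $d_k=a_k$. The equations in the proof there show that $e^T1_K=a$ and $d_k=b_k$ are meant.)

Let $\mu_k\ge0$ be the reciprocal of the mean of $F_k$. The function $\psi_{F_k}$ is convex and vanishes at $\mu_k$. Hence, when all servers are ordinary,
\[
L(x,y)=\inf_{\substack{a,d\ge0:\\ y+d\in E(x,a)}}\Bigl(\psi(a)+\sum_{k:\,x_k>0}\psi_{F_k}(d_k)+\sum_{k:\,x_k=0}\psi_{F_k}(d_k\vee\mu_k)\Bigr).
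\]
For the gamma law with shape $r$ and rate $\lambda$, we have $\psi_F(b)=\lambda-rb+rb\log(rb/\lambda)$. For deterministic service, $\psi_{F_k}$ is infinite except at $\mu_k$. If $F_k$ has no exponential moment, then $\psi_{F_k}$ vanishes on $[0,\mu_k]$. An atom at zero has to be excluded. With an atom of mass $p$, a long queue can lose $\epsilon n$ customers at once with probability at least $p^{\lceil\epsilon n\rceil}$, so the action could not be infinite on all discontinuous paths.

In Theorem~\ref{th:net}, comparisons between long queues enter only through the linear constraints in $E(x,a)$. Comparisons between short queues enter through $\ell_I$, and they matter. The first example shows, for the action functional, the kind of dependence found in \cite{DHK} for stability.

\begin{example}\label{ex:tie}
A Poisson source of rate $1$ feeds $\{1,2\}$ with equal weights. Server 1 feeds queue 3, and the other servers send customers out. Service is exponential with rates $10$, $10$ and $1/2$, and the network starts empty. Then $Q_1+Q_2$ is dominated by an $M/M/1$ queue with load $1/10$. By Cram\'er's theorem applied to its busy cycles, it is exponentially unlikely that more than $n/5$ arrivals by time $n$ find $Q_1+Q_2>0$. If ties go to server 1, it follows that $\bP(\ov Q^n_3(1)\ge1/4)\to1$. If ties go to server 2, then $\bP(\ov Q^n_3(1)>1/5)$ decays exponentially. So the two action functionals differ.
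\end{example}

\begin{example}\label{ex:fail}
A source feeds $\{1,2,3,4\}$ with equal weights, and ties go to the lowest index. Server 4 feeds queue 5, and the other servers send customers out. The spell lengths have arbitrary laws concentrated within $0.01$ of $1$ for the source and of $3.25$, $3.25$, $1.25$, $0.25$ and $8$ for the five servers. Condition (O) holds, and the densities may be smooth.

In the two cases below, each arrival finds server 4 idle and so takes the first idle server. It blocks server 1 or 2 for exactly the next three arrivals, and server 3 for exactly the next one. If the network starts empty, the destinations are $1,2,3,4$ repeated for ever, and $Q_5(t)\ge t/10-2$. If it starts with two customers in queue 2, that server is blocked for the first six arrivals. The destinations are then $1,3,4,3$, followed by $1,3,2,3$ repeated for ever, and $Q_5\le1$.

Use the first initial state for even $n$ and the second for odd $n$. Then $\ov Q^n(0)\to0$ deterministically, so it obeys an LDP. However, $\int_0^1\ov Q^n_5(t)\,dt$ is surely at least $1/30$ for large even $n$ and surely at most $1/n$ for odd $n$. Hence $\ov Q^n$ obeys no LDP.
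\end{example}

\section{Proof of Theorem~\ref{th:par}}\label{sec:par}

\paragraph{A processor with two open jobs}
Let $\zeta_1,\zeta_2,\dots$ be i.i.d.\ job lengths with law $F$ on $(0,\infty)$. A processor starts the jobs in the order of their indices. At every moment it works on exactly one job, at unit rate, and at most two jobs are started but unfinished. The schedule is otherwise arbitrary. Let $B(t)$ be the number of jobs finished by time $t$. Put $\bI_F(\bb)=\int_0^\infty\psi_F(\dot\bb(t))\,dt$ for nondecreasing absolutely continuous $\bb$ with $\bb(0)=0$, and $\bI_F(\bb)=\infty$ otherwise. For renewal processes this functional appears in Puhalskii \cite{Puh95}.

\begin{lemma}\label{le:proc}
For any schedules, which may depend on $n$, the sequence $\ov B^n$ is $\C$-exponentially tight. Moreover, for continuous $\bb$ the following hold with events $H_n^\pm$ that depend only on the job lengths.
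\begin{enumerate}
\item For each $c<\bI_F(\bb)$ there are $T$, $\epsilon$ and $H_n^+\supset\{\|\ov B^n-\bb\|_T<\epsilon\}$ with $\limsup n^{-1}\log\bP(H^+_n)\le-c$.
\item For all $T$, $\epsilon$ and $c>\bI_F(\bb)$ there are $H_n^-\subset\{\|\ov B^n-\bb\|_T<\epsilon\}$ with $\liminf n^{-1}\log\bP(H^-_n)\ge-c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda_F$. The function $\psi_F$ is nonnegative, convex and lower semicontinuous. It grows superlinearly, since $\Lambda(\alpha)\to-\infty$ as $\alpha\to-\infty$.

Divide $[0,nT]$ into windows of length $\delta n$. Suppose that at least $\epsilon n$ jobs finish in some window. Take the first such window and the first $\lceil\epsilon n\rceil$ jobs to finish in it. All but at most two of these are processed entirely inside the window. The indices of those that are so processed are $O(n)$ and form an interval with at most two omissions, so there are polynomially many possible index sets. For each set, the probability that the total length is at most $\delta n$ is at most $\exp(\alpha\delta n+(\epsilon n-2)\Lambda(-\alpha))$, for any $\alpha>0$. Letting $\delta\to0$ and then $\alpha\to\infty$ gives $\C$-exponential tightness.

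For part 1, we may assume that $\bb$ is nondecreasing and $\bb(0)=0$, as otherwise the event is empty for suitable $T$ and $\epsilon$. By the properties of $\psi_F$, the value $\bI_F(\bb)$ is the supremum of
\begin{equation}\label{eq:dual}
\sum_{i=1}^r\bigl(\alpha_i\Delta t_i-\Lambda(\alpha_i)\Delta\bb_i\bigr)
\end{equation}
over $0=t_0<\dots<t_r=T$, over $T$, and over $\alpha_i$ with $\Lambda(\alpha_i)<\infty$. Here $\Delta$ denotes the increment over $[t_{i-1},t_i]$. Fix a choice for which \eqref{eq:dual} exceeds $c$, and put $\alpha_0=\max(0,\alpha_1,\dots,\alpha_r)$.

Let $V_0$ be the set of jobs that are started but unfinished at one of the times $nt_i$, so that $|V_0|\le2(r+1)$. Let $V_i$ be the set of the other jobs started in $[nt_{i-1},nt_i]$. These are processed entirely within that interval. As the processor never idles,
\begin{equation}\label{eq:work}
n\sum_{i=1}^r\alpha_i\Delta t_i\le\sum_{i=0}^r\alpha_i\sum_{l\in V_i}\zeta_l.
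\end{equation}
If $\|\ov B^n-\bb\|_T<\epsilon$, then $\bigl||V_i|-n\Delta\bb_i\bigr|\le2\epsilon n+O(1)$ for $i\ge1$. Each such $V_i$ is an interval with the elements of $V_0$ removed, so there are polynomially many possibilities for $(V_0,\dots,V_r)$. Let $H_n^+$ be the union of the events \eqref{eq:work} over these possibilities. Each of them has probability at most $\exp(-n\sum_{i\ge1}\alpha_i\Delta t_i+\sum_{i\ge0}|V_i|\Lambda(\alpha_i))$. For small $\epsilon$ this proves part 1.

For part 2, approximate $\bb$ on $[0,T+1]$ within $\epsilon/2$ by a polygonal path $\bb'$ that starts at $0$, has positive slopes $\beta_i$, and has action less than $c$. Interpolation does not increase the action, by Jensen's inequality. Zero slopes can be raised slightly, because $\psi_F$ is convex and finite at some positive point.

The Cram\'er rate function of $F$ at $1/\beta_i$ equals $\psi_F(\beta_i)/\beta_i$. Cram\'er's theorem on the line needs no moment assumption \cite[Theorem~2.2.3]{DZ}. So for $\eta>0$ there is an $N$ such that, for all $i$,
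\[
\bP\bigl(|\zeta_1+\dots+\zeta_N-N/\beta_i|<N\eta\bigr)\ge\exp\bigl(-N(\psi_F(\beta_i)/\beta_i+\eta)\bigr).
\]
Let $H_n^-$ be the event that, for each segment $i$ of $\bb'$ in turn, the next $\lceil n\Delta\bb'_i/N\rceil$ groups of $N$ jobs satisfy the inequality inside this probability. For small $\eta$, its probability is as required. On $H_n^-$ all these jobs have lengths bounded by a constant $C$. Under any schedule, the $l$-th of them therefore starts within $3C$ of time $\zeta_1+\dots+\zeta_l$, and the numbers of started and finished jobs differ by at most two. Hence $\|\ov B^n-\bb'\|_T=O(\eta)+O(1/n)$. This proves part 2, on taking $H_n^-$ empty for small $n$.
\end{proof}

\paragraph{Reduction to autonomous service}
For $k>K_0$, let $(\zeta_{k,l})_{l\ge1}$ be i.i.d.\ with law $F_k$, these sequences and $U^n$ being mutually independent. We let server $k$ work on a dummy job whenever its queue is empty. An arriving customer interrupts the dummy job, which resumes when the queue is next empty. A new dummy job is started only when the queue is empty and no dummy job is unfinished. Every job that server $k$ starts, real or dummy, takes the next unused $\zeta_{k,l}$ as its length.

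List the draws chronologically, ordering simultaneous ones by $k$. By the assumption on ties, $U^n$ and the earlier draws determine which server draws next and whether the job is real. Given this information, the length drawn has law $F_k$. Dummy jobs do not affect the queues. So the construction gives $Q^n$ its correct law.

Let $B^n_k(t)$ count all jobs finished by server $k$ by time $t$. This process has unit jumps. A jump at $t$ is a departure if $Q^n_k(t-)>0$ and is a dummy completion otherwise. Thus $Q^n$ is exactly the queue length process of the system in which all $K$ servers are autonomous, with service processes $B_1^n,\dots,B_K^n$.

Each server $k>K_0$ is a processor as in Lemma~\ref{le:proc}. The processes $B^n_k$ depend on one another and on $U^n$, but the events $H_n^\pm$ for different servers are independent of one another and of $U^n$. Their probabilities therefore multiply. By the criterion in the appendix, $(\ov Q^n(0),\ov A^n,\ov B^n_1,\dots,\ov B^n_K)$ obeys the LDP with action functional
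\[
\bI^{Q_0}(q_0)+\bI^{A,B}(\ba,\bb_1,\dots,\bb_{K_0})+\sum_{k>K_0}\bI_{F_k}(\bb_k).
\]
This is the hypothesis of the case $K_0=K$, with local function $\psi+\sum_{k>K_0}\psi_{F_k}$. That case is Theorem~2.1 of \cite{PV}, which places no restriction on how ties are broken. Theorem~\ref{th:par} follows. \qed

\section{Proof of Theorem~\ref{th:net}}\label{sec:net}

In this section we allow $K=0$. Each $\cN_I$ is again a network satisfying (O) and (D): it inherits the numbering of the servers, and a path to a server in $I$ can be started at its last clock outside $I$. The local networks of $\cN_I$ are the $\cN_{I'}$ with $I'\subset I$. So the lemmas below apply to every $\cN_I$. Fix an integer $\omega\ge1$ that bounds all the ratios $w_{km}/w_{lm}$.

\paragraph{Histories}
A \emph{history} of length $t$ consists of an initial state and a finite word of letters placed at times $0<t_1<\dots<t_N<t$, the clock of each letter being active when the letter occurs. It determines $Q$, $Z$ and the spells on $[0,t]$. We measure sets of histories by counting initial states and words and using Lebesgue measure for the times. Given the initial state, the network has density
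\[
\rho(\gamma)=\prod_{\text{letters}}p_{jm}\prod_{\text{finished spells}}f_j(u)\prod_{\text{unfinished spells}}\ov F_j(u).
\]
Here $u$ is the length of the spell within $[0,t]$, and $\ov F_j(u)=\int_u^\infty f_j$. Indeed, the map from spell lengths to letter times is triangular with unit diagonal.

For $R\ge\max(u_0,1)$, put $\phi_j(u)=e^{-\theta_ju}$ if $\theta_j<\infty$, and $\phi_j(u)=\ind(u\le R)$ if $\theta_j=\infty$. A \emph{boundary spell} is one that starts at $0$ or is unfinished. The \emph{free density} $\sigma_R(\gamma)$ is obtained from $\rho(\gamma)$ by giving every boundary spell the factor $\phi_j(u)$ instead. The \emph{mass} of a set $\Gamma$ of histories is $\nu_R(\Gamma)=\int_\Gamma\sigma_R$. It is nondecreasing in $R$.

By (D), for all $\kappa>0$ and $R$ there is a $C$ such that, whenever $\phi_j(u)>0$,
\begin{equation}\label{eq:phi}
\begin{gathered}
e^{-\kappa u-C}\phi_j(u)\le\ov F_j(u)\le e^{\kappa u+C}\phi_j(u),\\
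f_j(u)\ge e^{-\kappa u-C}\phi_j(u)\ \ (u\ge u_0),\qquad
f_j(u)\le e^{\kappa u+C}\phi_j(u)\ \ (u\ge1/R).
\end{gathered}
\end{equation}
Let $\tilde\rho$ be the density of the modified network in which the spells starting at $0$ have lengths uniform on $[0,t+1]$. Then $\sigma_R\le(t+1)^Je^{J(\kappa t+C)}\tilde\rho$ by \eqref{eq:phi}. Since $\kappa$ is arbitrary,
\begin{equation}\label{eq:mass}
\sup_x\nu_R(\text{all histories of length $t$ starting from }x)\le e^{o(t)}.
\end{equation}

Suppose that a state $x$ satisfies
\begin{equation}\label{eq:sep}
x_l>1+\omega\max_{k\in I}x_k\quad\text{for all }l\notin I.
\end{equation}
Then a letter changes the coordinates in $I$ exactly as it does in $\cN_I$, and it leaves the servers outside $I$ active. So a history that stays in the region \eqref{eq:sep} restricts to a history of $\cN_I$ with the same spells and the same free density. Similarly, a fluid path with $\bq_l>\omega\max_{k\in I}\bq_k$ for all $l\notin I$ restricts to a fluid path $(\bq_I,\bz)$ of $\cN_I$.

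Call a history \emph{padded} if it has no letters within $u_0$ of either end.

\begin{lemma}\label{le:glue}
Let a history $\gamma$ of length $t$ be the concatenation of $\gamma_1,\dots,\gamma_r$, each longer than $R$. Suppose that $\gamma_1$ is padded and that, of any two neighbours, at least one is padded. Then for every $\kappa>0$,
\[
\min(\rho(\gamma),\sigma_R(\gamma))\ge e^{-\kappa t-C(\kappa,R)r}\prod_i\sigma_R(\gamma_i).
\]
\end{lemma}

\begin{proof}
We may assume that the product is positive. The factors differ only for boundary spells of $\gamma$ and for spells containing a junction. There are at most $J(r+1)$ of these, of total length at most $Jt$. By the padding, the finished ones have length at least $u_0$. If $\theta_j<\infty$, the fragments of such a spell contribute exactly $\phi_j(u)$ to the product. If $\theta_j=\infty$, the spell cannot cover a whole piece. So it has length at most $2R$, and at most $R$ if it is a boundary spell of $\gamma$. Now apply the lower bounds in \eqref{eq:phi}, with $2R$ in place of $R$.
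\end{proof}

\paragraph{Connections}
The next lemma replaces the communication condition. The word it constructs must not leave any spell running for long, since long spells may be superexponentially unlikely.

\begin{lemma}\label{le:conn}
There are constants $R_0$ and $C_0$ with the following property. If $N\ge1$ is an integer and the states $x$ and $x'$ have entries at most $N$, then there is a set of padded histories from $x$ to $x'$ whose $\nu_{R_0}$-mass is at least $e^{-C_0N}$. They have a common length between $N$ and $C_0N$ and a common word of at most $C_0N$ letters.
\end{lemma}

\begin{proof}
We build the word from \emph{moves}. A \emph{removal} from a nonempty queue $k$ starts with the letter $(k,m)$ provided by (O). If the customer joins a queue $l$, then $l<k$, and we continue with a removal from $l$. A removal uses at most $K$ letters, and its only net effect is to lower queue $k$ by one.

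A \emph{round} consists of one removal from each nonempty queue and of one letter of each source, followed by the removal of the customer that the letter brings, if any. A round lowers every nonempty queue by one. Every spell in progress at its start ends during it. A single letter, and doing nothing, also count as moves.

First make $N$ rounds, which empties the network. If $K=0$, the word ends here.

Next we fill all the queues. By (O), we can list the servers as $k_1,\dots,k_K$ and choose letters $(j_i,m_i)$ so that $k_i\in S_{m_i}$ and $j_i$ is a source or an earlier server on the list. Put
\[
N_i=(6K\omega)^{K+1-i}N\quad(1\le i\le K+1),\qquad C_1=(N_1+\dots+N_K)/N.
\]
Phase $i$, for $i=1,\dots,K$, consists of $N_i$ copies of $(j_i,m_i)$. We insert a round after every $C_1$ of these letters, which makes $N$ rounds in all.

We claim that queue $k_i$ reaches $4N_{i+1}$ during phase $i$. From then until the end of the filling it loses at most $N+N_{i+1}+\dots+N_K\le2N_{i+1}$ customers, so it keeps at least $2N_{i+1}$. Assume the claim for the earlier phases. If $j_i$ is a server, it then holds at least $2N_i$ customers throughout phase $i$, so it is active. If the claim failed for $i$, each of the $N_i$ letters would put its customer into a queue shorter than $4\omega N_{i+1}$. That queue is never $j_i$, and any other queue can take at most $4\omega N_{i+1}+N$ such customers. This would give $N_i\le5K\omega N_{i+1}$, which is false. The claim follows.

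Now every queue holds at least $2N$ customers, and the total is at most $C_1N$. Finally, repeat the following $N$ times: make $C_1$ moves, each a removal or nothing, and then a round. Choose these removals so that in all they take exactly the excess over $x'_k+N$ from each queue $k$. The final state is $x'$.

Give each move $J(K+1)$ time slots of length $2u_0+1$. Place its letters, in order, anywhere in the middle unit intervals of its first slots. The resulting histories are padded and form a set of measure one. The word begins and ends with a round, and at most $C_1$ moves separate consecutive rounds. So all spells are shorter than a constant $R_0$. Spells other than boundary spells are longer than $u_0$. By (D), each of the $O(N)$ factors of $\sigma_{R_0}$ is bounded below by a positive constant.
\end{proof}

We take $R_0$ and $C_0$ common to all the $\cN_I$ and write $\nu=\nu_{R_0}$.

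\paragraph{Local costs}
Let $\cH^I_t(v,\epsilon)$ be the set of histories of $\cN_I$ of length $t$ for which $|Q(0)|$, $|Q(t)|$ and $|Z(t)-tv|$ are all less than $\epsilon t$. Define
\[
c_I(v)=-\inf_{\epsilon>0}\,\sup_R\,\limsup_{t\to\infty}\frac1t\log\nu_R\bigl(\cH^I_t(v,\epsilon)\bigr).
\]
This function is nonnegative by \eqref{eq:mass}, and it is lower semicontinuous by construction. We shall see that $c_I=\ell_I$. For a given pair $(\bq,\bz)$, put
\[
\bI_{s,t}=\int_s^tc_{I(\bq(u))}(\dot\bz(u))\,du.
\]

\begin{lemma}\label{le:loop}
Let $c_I(v)<\infty$ and $\delta>0$. For arbitrarily large $\tau$ there is a set of padded histories of $\cN_I$ of length $\tau$, called loops, that start and end in the empty state. They share one value of $Z(\tau)$, which satisfies $|Z(\tau)-\tau v|\le\delta\tau$, and their $\nu$-mass is at least $e^{-\tau(c_I(v)+\delta)}$.
\end{lemma}

\begin{proof}
Given $\epsilon>0$, there are $R\ge R_0$ and arbitrarily large $t$ with $\nu_R(\cH^I_t(v,\epsilon))\ge e^{-t(c_I(v)+\epsilon)}$. Fix the values of $Q(0)$, $Q(t)$ and $Z(t)$, losing a factor polynomial in $t$. Use Lemma~\ref{le:conn} with $N=\lceil\epsilon t\rceil$ to put a connection from the empty state in front and a connection to the empty state behind. This adds $O(\epsilon t)$ to the length and to the number of letters. By Lemma~\ref{le:glue} with $\kappa=\epsilon$, the new set has $\nu_R$-mass at least $e^{-t(c_I(v)+O(\epsilon))}$ for large $t$. Its boundary spells with $\theta_j=\infty$ come from the connections, so its $\nu_R$-mass and $\nu$-mass agree. Now take $\epsilon$ small.
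\end{proof}

\paragraph{The upper estimate}
Let $\bP_x$ denote the law of the network started from $x$.

\begin{lemma}\label{le:up}
Let $\bq\ge0$ and $\bz$ be absolutely continuous on $[0,T]$, with $\bz$ nondecreasing. Then
\[
\lim_{\epsilon\downarrow0}\limsup_{n\to\infty}\frac1n\log\sup_x
\bP_x\bigl(\|\ov Q^n-\bq\|_T+\|\ov Z^n-\bz\|_T<\epsilon\bigr)\le-\bI_{0,T}.
\]
\end{lemma}

\begin{proof}
Fix $G,\delta>0$ and put $g=c_{I(\bq)}(\dot\bz)\wedge G$. We first choose intervals on which a single local network applies, and then cut the history near their ends.

Almost every $s\in(0,T)$ is a Lebesgue point of $g$ at which $\bq$ and $\bz$ are differentiable. For such $s$, write $I=I(\bq(s))$ and $v=\dot\bz(s)$. Since $\bq\ge0$, we have $\dot\bq_I(s)=0$. Choose $\eta>0$ such that
\[
\limsup_{t\to\infty}t^{-1}\log\nu_R(\cH^I_t(v,\eta))<-g(s)+\delta\quad\text{for all }R.
\]
For all small $h$ we have $\int_s^{s+h}g\le h(g(s)+\delta)$ and, for $u\in[s,s+h]$,
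\[
\bq_l(u)>\omega\max_{k\in I}\bq_k(u)\ \ (l\notin I),\qquad
|\bq_I(u)|+|\bz(u)-\bz(s)-(u-s)v|\le\eta h/8.
\]
By Vitali's covering theorem, finitely many disjoint intervals $[s_i,s_i+h_i]$, $i\le r$, of this kind cover $[0,T]$ up to measure $\delta/G$. Denote their data by $I_i$, $v_i$ and $\eta_i$. Then
\[
\sum_ih_ig(s_i)\ge\int_0^Tg-\delta(T+1).
\]
Fix $\lambda>0$ with $\lambda\le\min_ih_i/4$ and $2r\lambda G\le\delta$.

Call a spell of clock $j$ \emph{unusual} if its full length $\xi$ is less than $1/R$, or if $\theta_j=\infty$ and $\xi>R$. When $\theta_j=\infty$, all exponential moments of $\xi$ are finite. So for every $\Theta$ and every $j$,
\[
\mathbf E\exp\bigl(\Theta(\xi+1)\ind(\text{the spell is unusual})\bigr)\to1\quad\text{as }R\to\infty.
\]
On the event in the lemma, each clock starts at most $C'n$ spells by time $nT$, for a constant $C'$. A spell contains at most $\xi+1$ integer times. By Chebyshev's inequality we can therefore fix $R$ so that, outside an event of probability $e^{-nGT}$, the unusual ones among these spells contain fewer than $\lambda n/2$ integer times in all.

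Each of the intervals $[ns_i,n(s_i+\lambda)]$ and $[n(s_i+h_i-\lambda),n(s_i+h_i)]$ then contains an integer time that lies in no unusual spell. We call these \emph{cut times}. There are polynomially many choices for them, so we may fix one choice. Consider the history up to the last cut time. A spell that contains a cut time has $\phi_j(u)>0$, and $u\ge1/R$ if it is finished. By \eqref{eq:phi}, its factor in $\rho$ is at most $e^{\kappa u+C}$ times the product of the values of $\phi_j$ on its fragments. Hence $\rho$ is at most $e^{o(n)}$ times the product of the free densities of the pieces. The one exception is that, in the first piece, finished spells starting at $0$ keep their factors $f_j$.

Integrate over the pieces from the last to the first. The first piece contributes at most $e^{o(n)}$, by the lower bound on $\ov F_j$ in \eqref{eq:phi}. So do the pieces between the selected intervals, by \eqref{eq:mass}. The piece in the $i$-th interval has length $t_i$ with $nh_i/2\le n(h_i-2\lambda)\le t_i\le nh_i$. For small $\epsilon$ and large $n$, it stays in the region \eqref{eq:sep} for $I_i$ and restricts to an element of $\cH^{I_i}_{t_i}(v_i,\eta_i)$. Given its initial state, it therefore contributes at most $e^{-t_i(g(s_i)-\delta)}$.

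Thus the limit in the lemma is at most $-\int_0^Tg+2\delta(T+1)$. Let $\delta\to0$ and then $G\to\infty$.
\end{proof}

\paragraph{The flows determine the queues}
The uniqueness argument in the next lemma is adapted from \cite{PV}.

\begin{lemma}\label{le:fluid}
Let $(Q^n,Z^n)$ be the trajectories of a sequence of histories. Suppose that $\ov Q^n(0)\to x$ and that $\ov Z^n\to\bz$ uniformly on $[0,T]$, where $\bz$ is absolutely continuous. Then $\ov Q^n\to\bq$ uniformly on $[0,T]$, where $\bq$ is the only function with $\bq(0)=x$ for which $(\bq,\bz)$ is a fluid path.
\end{lemma}

\begin{proof}
The number of class $m$ customers routed to queue $k$ has increments bounded by those of $|Z^n|$. So every subsequence has a further subsequence along which these scaled counts and $\ov Q^n$ converge uniformly, with absolutely continuous limits. On a compact interval where $k$ does not minimise $\bq_l/w_{lm}$ over $S_m$, queue $k$ receives no class $m$ customers for large $n$. Hence each limit gives a fluid path.

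Let $(\bq,\bz)$ and $(\bq',\bz)$ be fluid paths with $\bq(0)=\bq'(0)$ and with routing rates $e$ and $e'$. With $V=\{k:\bq_k(t)>\bq'_k(t)\}$, we have
\[
\frac d{dt}\sum_k(\bq_k-\bq'_k)^+=\sum_m\sum_{k\in V}(e_{km}-e'_{km}).
\]
If $e'_{km}=0$ for all $k\notin V$, the inner sum is nonpositive, because $\sum_ke_{km}=\sum_ke'_{km}$. If $e'_{km}>0$ for some $k\notin V$, then each $l\in V\cap S_m$ satisfies
\[
\bq_l/w_{lm}>\bq'_l/w_{lm}\ge\bq'_k/w_{km}\ge\bq_k/w_{km}.
\]
So $e_{lm}=0$, and the inner sum is again nonpositive. Thus $\bq\le\bq'$, and by symmetry $\bq=\bq'$.
\end{proof}

\paragraph{The lower estimate}
Call a fluid path on $[s,t]$ \emph{traceable} if the following holds. For every sequence of states $x^n$ with $x^n/n\to\bq(s)$, there are sets $\Gamma_n$ of padded histories from $x^n$, with a common length $\tau_n$, such that
\[
\tau_n/n\to t-s,\qquad\liminf_{n\to\infty}n^{-1}\log\nu(\Gamma_n)\ge-\bI_{s,t},
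\]
and, uniformly over $\Gamma_n$ and over $u\le\tau_n/n$,
\[
\bigl|\ov Q^n(u)-\bq((s+u)\wedge t)\bigr|+\bigl|\ov Z^n(u)-\bz((s+u)\wedge t)+\bz(s)\bigr|\to0.
\]
At the cost of a polynomial factor in the mass, the histories in $\Gamma_n$ can be given a common final state. By Lemma~\ref{le:glue}, a path that is traceable on two adjacent intervals is then traceable on their union.

\begin{lemma}\label{le:low}
Every fluid path with $\bI_{s,t}<\infty$ is traceable.
\end{lemma}

\begin{proof}
We use induction on the number $K$ of servers. Let $\mathcal Z=\{u\in[s,t]:\bq(u)=0\}$. For $K=0$ we have $\mathcal Z=[s,t]$, and the second case below applies with no excursions.

\emph{Case 1: $\mathcal Z$ is empty.} By compactness, $[s,t]$ splits into finitely many closed intervals, on each of which there is a proper subset $I$ of the servers with $\bq_l>\omega\max_{k\in I}\bq_k$ for all $l\notin I$. It suffices to treat one such interval. There $(\bq_I,\bz)$ is a fluid path of $\cN_I$ with the same action. By induction it is traced, from $x^n_I$, by sets $\Gamma_n$.

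Run the timed words of $\Gamma_n$ in the full network from $x^n$. Stop a run when its scaled state is first at distance at least $\eta$ from the corresponding value of $\bq$. Here $\eta$ is so small that, for large $n$, scaled distance less than $2\eta$ implies \eqref{eq:sep}. Up to stopping, each run is a history of the full network that agrees on $I$ with the given one. Take any sequence of runs, and pass to a subsequence along which the scaled stopping times converge. Lemma~\ref{le:fluid}, applied to the runs and to $(\bq,\bz)$ held constant after stopping, shows that the distance tends to zero uniformly. So for large $n$ no run is stopped, and the convergence is uniform over $\Gamma_n$. The free densities are unchanged, so the path is traceable.

\emph{Case 2: $\mathcal Z$ is nonempty.} Fix a small $\delta>0$. The set $[s,t]\setminus\mathcal Z$ is a countable union of relatively open intervals. Keep finitely many of them, including any that contain $s$ or $t$, and shorten each slightly at those of its ends that lie in $\mathcal Z$. We obtain compact intervals, called \emph{excursions}. We can arrange that they cover $[s,t]\setminus\mathcal Z$ up to measure $\delta$, and that the values of $|\bq|$ at the moved endpoints add up to at most $\delta$. The path is traceable on each excursion by Case 1. Every point outside the excursions is within $\delta$ of $\mathcal Z$.

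Write $c=c_{\{1,\dots,K\}}$. By Vitali's theorem, $\mathcal Z$ is covered up to measure $\delta$ by finitely many disjoint intervals $[u,u+h]\subset[s,t]$, called \emph{rests}, which avoid the excursions and satisfy
\[
u\in\mathcal Z,\qquad\int_u^{u+h}|\dot\bz-\dot\bz(u)|\le\delta h,\qquad h\,c(\dot\bz(u))\le\bI_{u,u+h}+\delta h.
\]

We build histories by going through the excursions and rests in order and skipping the remaining time.
\begin{itemize}
\item If $\bq(s)=0$, begin by connecting $x^n$ to the empty state.
\item For a rest $[u,u+h]$, use $\lfloor nh/\tau\rfloor$ loops from Lemma~\ref{le:loop} for $v=\dot\bz(u)$. Take their length $\tau>R_0$ so large that $C(\delta,R_0)\le\delta\tau$, where $C(\delta,R_0)$ is the constant of Lemma~\ref{le:glue}.
\item For an excursion $[u,u']$, connect the empty state to $\lfloor n\bq(u)\rfloor$, trace the path, and connect the final state to the empty state. If $u=s$, omit the first connection and trace from $x^n$. If $u'=t$, omit the last connection.
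\end{itemize}
For a connection between the empty state and a state $y$, we use Lemma~\ref{le:conn} with $N=|y|+\lceil\sqrt n\rceil$. The total length of the connections, their total number of letters, and minus the logarithm of the product of their masses are then each at most $C_0\delta n+o(n)$.

By Lemma~\ref{le:glue} with $\kappa=\delta$, the resulting set has mass at least $\exp(-n(\bI_{s,t}+O(\delta))-o(n))$. The skipped time has measure at most $2\delta$. Over a rest of length $h$, the scaled letter counts follow $\bz$ with error at most $2\delta h+o(1)$. Outside the excursions, the scaled state is $O(\delta)+o(1)$, and $|\bq|$ is bounded by its modulus of continuity at $\delta$. Since $\bq$ and $\bz$ are absolutely continuous, the limiting errors in the length and in the trajectory tend to zero with $\delta$. Letting $\delta=\delta(n)\to0$ slowly enough gives the required sets $\Gamma_n$.
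\end{proof}

\paragraph{Identifying the action functional}
Lemma~\ref{le:up}, applied to $\cN_I$ with $T=1$, $\bq=0$ and $\bz(t)=tv$, gives $\ell_I\ge c_I$. Conversely, let $c_I(v)<\infty$ and concatenate $\lceil n/\tau\rceil$ long loops from Lemma~\ref{le:loop}. By Lemma~\ref{le:glue}, the event in \eqref{eq:ell} with $\epsilon=2\delta$ has probability at least $e^{-n(c_I(v)+O(\delta))}$ for all large $n$. Hence $\ell_I=c_I$, and $\liminf$ gives the same value as $\limsup$. Interleaving loops for two vectors, in given proportions of time, shows in the same way that $\ell_I$ is convex.

The probability that clock $j$ finishes at least $N$ spells by time $n$ is at most $\exp(n+N\Lambda_{F_j}(-1))$, where $F_j$ is the law with density $f_j$. It follows that
\begin{equation}\label{eq:growth}
\ell_I(v)\ge\beta|v|-1
\end{equation}
for some $\beta>0$. Together with lower semicontinuity, this proves part 1 of the theorem.

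For part 2, give the servers dummy jobs as in Section~\ref{sec:par}. Each clock $j$ becomes a processor as in Lemma~\ref{le:proc}, and the increments of its completion process $B^n_j$ dominate those of $\sum_mZ^n_{jm}$. Hence $(\ov Q^n,\ov Z^n,\ov B^n)$ is $\C$-exponentially tight. Consider a subsequence along which it obeys an LDP, and a point $(\bq,\bz,\bb)$ of finite action. By Lemma~\ref{le:proc}, $\bb$ is absolutely continuous. The point is a locally uniform limit of sample trajectories, so $\bz$ is absolutely continuous too and $\bz(0)=0$. By Lemma~\ref{le:fluid}, $(\bq,\bz)$ is a fluid path. Thus every subsequential action functional of $(\ov Q^n,\ov Z^n)$ is infinite except on fluid paths with $\bz(0)=0$.

On such a path, Lemma~\ref{le:up} and the independence of $Q^n(0)$ show that the action is at least $\bI^{Q_0}(\bq(0))+\bI_{0,T}$ for every $T$. For the reverse inequality, suppose that $\bI^{Q_0}(\bq(0))+\bI_{0,\infty}<\infty$. A bounded set contains polynomially many points of $n^{-1}\mathbb Z_+^K$. So the LDP for $\ov Q^n(0)$ yields states $x^n$ with
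\[
x^n/n\to\bq(0),\qquad\liminf_{n\to\infty}n^{-1}\log\bP(Q^n(0)=x^n)\ge-\bI^{Q_0}(\bq(0)).
\]
Trace the path on $[0,T+1]$ from $x^n$ by Lemma~\ref{le:low}, and pass from mass to probability by Lemma~\ref{le:glue} with $r=1$. For all $T$ and $\epsilon$ we obtain
\[
\liminf_{n\to\infty}\frac1n\log\bP\bigl(\|\ov Q^n-\bq\|_T+\|\ov Z^n-\bz\|_T<\epsilon\bigr)\ge-\bI^{Q_0}(\bq(0))-\bI_{0,\infty}.
\]
The criterion in the appendix now gives part 2.

By the contraction principle, $\ov Q^n$ obeys the LDP, with action functional obtained by minimising over $\bz$. This is at least $\bI^Q(\bq)$ by the definition of $L$. By part 1, the infimum defining $L(x,y)$ is attained when finite and is lower semicontinuous in $y$. It depends on $x$ only through $I(x)$ and the sets of minimising queues, so $L$ is Borel. If $\bI^Q(\bq)<\infty$, the measurable selection theorem provides a Lebesgue measurable minimiser $v(t)$ for $L(\bq(t),\dot\bq(t))$. It is locally integrable by \eqref{eq:growth}. With $\bz(t)=\int_0^tv$, the pair $(\bq,\bz)$ is a fluid path of action $\bI^Q(\bq)$. This proves part 3. \qed

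\appendix
\section{Exponential tightness and local estimates}

We recall some standard facts; see Puhalskii \cite{Puh01} and Dembo and Zeitouni \cite[Section~4.1]{DZ}. A sequence $X^n$ in $\D(\R_+,\R^d)$ is $\C$-exponentially tight if, for all $T,\epsilon>0$,
\begin{gather*}
\lim_{G\to\infty}\limsup_{n\to\infty}\bP(|X^n(0)|>G)^{1/n}=0,\\
\lim_{\delta\to0}\limsup_{n\to\infty}\bP\Bigl(\sup_{s,t\le T,\ |s-t|\le\delta}|X^n(t)-X^n(s)|>\epsilon\Bigr)^{1/n}=0.
\end{gather*}
Every subsequence of such a sequence has a further subsequence that obeys an LDP with an action functional that is infinite on discontinuous paths. Conversely, an LDP with such an action functional implies $\C$-exponential tightness.

The sets $\{\bx':\|\bx'-\bx\|_T<\epsilon\}$ form a base of neighbourhoods of a continuous path $\bx$. So under an LDP with action functional $\bI$,
\[
-\bI(\bx)=\inf_{T,\epsilon}\limsup_{n\to\infty}\frac1n\log\bP(\|X^n-\bx\|_T<\epsilon)
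=\inf_{T,\epsilon}\liminf_{n\to\infty}\frac1n\log\bP(\|X^n-\bx\|_T<\epsilon).
\]
This identifies the subsequential action functionals on continuous paths. If they all coincide, the whole sequence obeys the LDP, and the common function is in particular an action functional. Since the limits are continuous, it does not matter whether a vector of processes is regarded as an element of one Skorohod space or of a product of such spaces.

\end{document}
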